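\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{\textsc{A Short Proof of a Lower Bound for the\\
Number of Pseudoline Arrangements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $B_n$ of simple arrangements of $n$ pseudolines grows as
$2^{\Theta(n^2)}$, and the constant in the exponent is not known.
Dumitrescu and Mandal proved that $\log_2 B_n \geq cn^2-O(n\log n)$ with
$c>0.2083$, using a recursive construction with twelve slopes and the
computed values of $B_3,\ldots,B_{12}$. Later improvements rely on further
computation. We give a short, self-contained proof that
$\log_2 B_n \geq \frac{5}{24}n^2-O(n)$, which implies their theorem since
$\frac{5}{24}=0.20833\ldots$. The proof sorts triples of labels by their
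sums and applies the inequality of arithmetic and geometric means once.
It needs no recursion, area calculations, or computed data.

\medskip
\noindent
\textbf{\small Keywords}: pseudoline arrangement, enumeration, down-set.
\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Arrangements of pseudolines.}
A (simple) \emph{arrangement} of $n$ pseudolines consists of the graphs of
$n$ continuous functions $\mathbb{R}\to\mathbb{R}$, such that any two meet
exactly once and cross there, and no three share a point. We label the
pseudolines $1,\ldots,n$ from top to bottom at the far left. Two
arrangements are \emph{isomorphic} if every pseudoline meets the others in
the same left-to-right order in both. Write $B_n$ for the number of
isomorphism classes, so that $B_3=2$, $B_4=8$, $B_5=62$, and put
$b_n=\log B_n$. All logarithms are binary.

\paragraph{Upper bounds.}
Knuth~\cite{Kn92} showed that $b_n \leq 0.7925\,n^2$ for large $n$. The
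constant was lowered by Felsner~\cite{Fe97}, by Felsner and
Valtr~\cite{FV11}, and by Dallant~\cite{Da25}, who reached $0.6496$.

\paragraph{Lower bounds.}
Three bundles of parallel lines can have quadratically many triple points,
each of which can be resolved in two ways~\cite[Sec.~6.2]{Mat02}. With
recursion inside the bundles, this gives $b_n \geq (c-o(1))n^2$ for $c=1/8$.
A different recursion of Knuth~\cite{Kn92} gives $c=1/6$. Felsner and
Valtr~\cite{FV11} obtained $0.1887$ from MacMahon's formula for the rhombic
tilings of a hexagon.

Dumitrescu and Mandal~\cite{DM20} reached $0.2083$ with twelve bundles.
They determine the areas of ten regions, classify $21$ further types of
crossings, and substitute the values of $B_3,\ldots,B_{12}$.
Cort\'es K\"uhnast, Dallant, Felsner and Scheucher~\cite{CDFS24} counted by
computer the ways to reroute such bundles inside larger patches. They
obtained $0.2183$ with four bundles and $0.2721$ with twelve. The latter is
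the best bound we know of.

\paragraph{Our results.}
We reprove the theorem of Dumitrescu and Mandal, with an error term $O(n)$
in place of $O(n\log n)$. Our contribution is the simplicity of the
argument; we do not improve the constant of~\cite{CDFS24}.

\begin{theorem} \label{thm:main}
We have $B_n \geq 2^{cn^2-O(n)}$ with $c=5/24>0.2083$. Hence
$B_n \geq 2^{0.2083\,n^2}$ for all sufficiently large $n$.
\end{theorem}

Before rounding, the constant in~\cite{DM20} is $0.20835\ldots$.
Appendix~\ref{sec:biased} shows that replacing a fair coin by a biased one
in our proof gives $c>0.2086$, which exceeds that value too.

\paragraph{Outline of the proof.}
We specify an arrangement by the orientations of its triples of
pseudolines. Triples whose labels have sum near $n$ do not interact with
those whose labels have sum near $2n$, so the two groups can be treated
separately and symmetrically. In the first group, each of the roughly
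$n^2/12$ triples with sum $n$ can be oriented at will. If this is done at
random, then a triple with sum $n-1$ or $n+1$ still admits both orientations
with probability at least $1/8$. The resulting constant is
\[ 2\cdot\frac{1}{12}\cdot\Big(1+\frac18+\frac18\Big)=\frac{5}{24}. \]

\paragraph{Related work.}
The encoding by triples is standard; see Ziegler~\cite{Zi93} and Felsner and
Weil~\cite{FW01}. Orienting subsets by a linear threshold, with a free choice
on the threshold, has been used to count signotopes of arbitrary
rank~\cite{BFS23,Ch24}. Our two thresholds imitate the orchard
configurations on cubic curves, in which about $n^2/6$ triples are
degenerate because their sum vanishes modulo $n$~\cite{BGS74,FP84}.
The fact that a triangular grid offers more than one binary choice per
triple point underlies~\cite{FV11} and~\cite{CDFS24}, where the gain is
evaluated by exact enumeration. We estimate it instead by fixing one layer
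of a poset and counting the elements left free in the two adjacent layers.
This device is familiar from Dedekind's problem on counting antichains;
see, e.g.,~\cite{Ko81,JPS26}.

\paragraph{Notation.}
A \emph{triple} $abc$ consists of integers $1\leq a<b<c\leq n$. Triples are
ordered coordinatewise. A \emph{down-set} contains every triple below any of
its members, and an \emph{up-set} every triple above. The \emph{layer} $L_s$
is the set of triples with $a+b+c=s$. For $s\in\{n-1,n,n+1\}$, the equation
$x+y+z=s$ has $\binom{s-1}{2}$ solutions in $\{1,\ldots,n\}^3$, of which
$O(n)$ have a repeated entry. Dividing by $3!$, we get
\begin{equation} \label{eq:layer}
|L_s|=\frac{n^2}{12}-O(n) \qquad \text{for } s\in\{n-1,n,n+1\}.
\end{equation}

\section{Preliminary constructions} \label{sec:prelim}

\paragraph{Arrangements from sets of triples.}
The crossings of three pseudolines $a<b<c$ appear from left to right either
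as $ab,ac,bc$ or as $bc,ac,ab$. In the second case the triple $abc$ is
\emph{reversed}. This can be read off along pseudoline $a$, so isomorphic
arrangements have the same reversed triples.

The \emph{packet} of four labels $a<b<c<d$ is the sequence
$(abc,\,abd,\,acd,\,bcd)$. A set of triples is \emph{consistent} if it meets
every packet in a prefix or a suffix, possibly empty. The following lemma is
well known~\cite{Zi93,FW01}; we include a proof to keep the paper
self-contained.

\begin{lemma} \label{lem:consistent}
Every consistent set $R$ is the set of reversed triples of some arrangement.
\end{lemma}

\begin{proof}
We build the arrangement as a wiring diagram, that is, a sequence of swaps of
adjacent wires in which every pair is swapped once. The case $n\leq2$ is
trivial. By induction, take a diagram on the wires $1,\ldots,n-1$ whose
reversed triples are the members of $R$ not containing $n$. Call its swap
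$ab$ \emph{late} if $abn\in R$, and \emph{early} otherwise.

Let $a<b<c<n$, and consider the packet $(abc,abn,acn,bcn)$. If $abc\notin R$,
then $R$ meets it in a suffix, and the swaps occur in the order $ab,ac,bc$.
If $abc\in R$, then $R$ meets it in a prefix, and the swaps occur in the
opposite order. Either way, the early swaps among these three precede the
late ones. So if a late swap is immediately followed by an early one, the two
share no wire, and we can interchange them without changing the reversed
triples. Repeat this until all early swaps precede all late ones.

Now add wire $n$ at the bottom, and let it climb to the top after the early
swaps and before the late ones. Then $abn$ is reversed exactly when $ab$ is
late, as required.
\end{proof}

\paragraph{Combining two down-sets.}
Call a down-set \emph{low} if all its triples have sum at most $n+1$, and let
$D_n$ be the number of low down-sets. We claim that
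\begin{equation} \label{eq:square}
B_n \geq D_n^2.
\end{equation}
Let $X$ and $Y$ be low down-sets. The reflection $i\mapsto n+1-i$ turns $Y$
into an up-set $Y'$ whose triples have sum at least $2n+2$. The sums within
the packet of $a<b<c<d$ differ by at most $d-a<n$, so no packet meets both
$X$ and $Y'$. A packet is an increasing chain, so it meets $X$ in a prefix
and $Y'$ in a suffix. Thus $X\cup Y'$ is consistent. As this union determines
$X$ and $Y$, Lemma~\ref{lem:consistent} gives~\eqref{eq:square}.

\paragraph{Warm-up: a construction with one layer.}
The triples with sum less than $n$, together with any subset of $L_n$, form a
low down-set. Hence $D_n\geq 2^{|L_n|}$, and \eqref{eq:layer}
and~\eqref{eq:square} give $b_n\geq n^2/6-O(n)$. This already recovers
Knuth's constant.

\section{Construction with three layers} \label{sec:three}

The \emph{neighbors} of a triple in $L_{n-1}\cup L_{n+1}$ are the triples of
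$L_n$ obtained from it by changing one coordinate by $1$. There are at most
three of them. Given $S\subseteq L_n$, call
\begin{itemize} \itemsep 1pt
\item a triple of $L_{n+1}$ \emph{free} if all of its neighbors are in $S$;
\item a triple of $L_{n-1}$ \emph{free} if none of its neighbors is in $S$.
\end{itemize}
Let $f(S)$ be the number of free triples. For any set $F$ of free triples, put
\[ X=\{\text{triples with sum at most } n-2\}\;\cup\;
\{\text{nonfree triples of } L_{n-1}\}\;\cup\; S\;\cup\; F. \]

We check that $X$ is a low down-set. One can descend from a triple to any
smaller one, through triples, by repeatedly lowering the first differing
coordinate by $1$. So it suffices to see that one such step cannot leave $X$.
A step from $X\cap L_{n+1}$ leads into $S$. A step from $S$ leads to a
nonfree triple of $L_{n-1}$. A step from any other member of $X$ leads to a
triple with sum at most $n-2$.

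Different pairs $(S,F)$ give different sets $X$, and so
\begin{equation} \label{eq:sum}
D_n \geq \sum_{S\subseteq L_n} 2^{f(S)}.
\end{equation}
Choose $S$ by tossing a fair coin for each triple of $L_n$. Every triple of
$L_{n-1}\cup L_{n+1}$ is then free with probability at least $1/8$, whence
$\E f(S)\geq(|L_{n-1}|+|L_{n+1}|)/8$. The inequality of arithmetic and
geometric means, applied to the $2^{|L_n|}$ terms of~\eqref{eq:sum}, gives
$D_n\geq 2^{|L_n|+\E f(S)}$. By \eqref{eq:square} and~\eqref{eq:layer},
\[ b_n \;\geq\; 2\log D_n
\;\geq\; 2\,|L_n|+\frac{|L_{n-1}|+|L_{n+1}|}{4}
\;=\; \frac{5}{24}\,n^2-O(n). \]
This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion} \label{sec:conclusion}

Varying a low down-set in one layer gives the constant $1/6$, and varying it
in three layers gives $5/24$. Two questions suggest themselves.

\begin{enumerate} \itemsep 1pt
\item What is the growth rate of $D_n$? A large patch of the triangular grid
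offers about $1.397$ bits per triple point~\cite{CDFS24}, against the $5/4$
used here. This suggests that~\eqref{eq:square} can give a constant near
$0.233$, although we have not proved it.

\item Can the constant $0.2721$ of~\cite{CDFS24} be reached by an argument
of similar length, without a computer?
\end{enumerate}

\appendix

\section{Three layers with a biased coin} \label{sec:biased}

This refinement is not needed for Theorem~\ref{thm:main}. Put each triple of
$L_n$ into $S$ independently with probability $1/3$, and let $p(S)$ be the
probability of the outcome $S$. Then
\[ \E\,[-\log p(S)]=\Big(\log 3-\frac23\Big)|L_n|
\qquad\text{and}\qquad
\E f(S)\geq \frac{8}{27}\,|L_{n-1}|+\frac{1}{27}\,|L_{n+1}|. \]
The sum in~\eqref{eq:sum} equals $\E\,2^{f(S)-\log p(S)}$, which by convexity
is at least $2^{\E[f(S)-\log p(S)]}$. By \eqref{eq:layer}
and~\eqref{eq:square}, we obtain $b_n\geq cn^2-O(n)$ with
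\[ c=\frac16\Big(\log 3-\frac13\Big)>0.2086. \]

\end{document}
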